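\documentclass[preprint,1p,times]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\card}{\operatorname{card}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ldens}{\operatorname{\underline{dens}}}
\newcommand{\udens}{\operatorname{\overline{dens}}}
\newcommand{\spa}{\operatorname{span}}

\begin{document}

\begin{frontmatter}

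\title{Distributionally chaotic operators by translation of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berm\'udez, Bonilla, Mart\'{\i}nez-Gim\'enez and Peris proved that each separable Banach space of infinite
dimension carries a hypercyclic, distributionally chaotic operator with a dense distributionally irregular
manifold. We give an elementary and self-contained proof. The operator acts as translation on a dense copy
of the polynomials, and all of its properties follow from the behaviour of high powers of $1-t/N$.
Dvoretzky's theorem and the existence of operators satisfying the Kitai Criterion are no longer needed.
We also include a brief proof of the characterization of Li-Yorke chaos by irregular vectors.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $X$ be a Banach space over $\K=\R$ or $\C$, and let $T:X\to X$ be an operator, by which we always mean a
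bounded linear map. There are several ways to express that the orbits of $T$ are complicated. The best known
is \emph{hypercyclicity}: some orbit $\{x,Tx,T^2x,\dots\}$ is dense in $X$ (see \cite{BM,GEP}). Two others
come from interval dynamics, and compare the orbits of pairs of points.

\begin{definition}[Li and Yorke \cite{LY}]
Two vectors $x,y\in X$ form a \emph{Li-Yorke pair} if
\[
 \liminf_n\norm{T^nx-T^ny}=0<\limsup_n\norm{T^nx-T^ny}.
\]
We call $T$ \emph{Li-Yorke chaotic} if any two distinct elements of some uncountable set form such a pair.
\end{definition}

The second notion counts how often two orbits are close. For $A\subset\N=\{1,2,\dots\}$, write $\udens(A)$ and
$\ldens(A)$ for the upper and lower limits of $\card(A\cap[1,n])/n$.

\begin{definition}[Schweizer and Sm\'{\i}tal \cite{SS}]\label{def_dc}
We call $T$ \emph{distributionally chaotic} if, for some uncountable set $\Gamma\subset X$ and some $\eps>0$,
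\[
 \udens\{n \ ; \ \norm{T^nx-T^ny}<\tau\}=1
 \quad\mbox{and}\quad
 \ldens\{n \ ; \ \norm{T^nx-T^ny}<\eps\}=0
\]
whenever $x,y\in\Gamma$ are distinct and $\tau>0$.
\end{definition}

Each of these notions has a counterpart for a single orbit.

\begin{definition}[\cite{Beau,BBMP}]
A vector $x$ is \emph{irregular} if its orbit is unbounded and has a subsequence tending to $0$. It is
\emph{distributionally irregular} if there are $A,B\subset\N$ of upper density $1$ such that
$\norm{T^nx}$ tends to $0$ along $A$ and to $\infty$ along $B$. A \emph{distributionally irregular manifold}
is a linear subspace whose non-zero elements are all distributionally irregular.
\end{definition}

A non-zero distributionally irregular manifold can serve as the set $\Gamma$ of Definition~\ref{def_dc}, with
any $\eps>0$. Indeed, if $A$ and $B$ correspond to $x-y$, then the first set in that definition contains all
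but finitely many points of $A$, and the second contains only finitely many points of $B$.

The paper \cite{BBMP} of Berm\'udez, Bonilla, Mart\'{\i}nez-Gim\'enez and Peris begins by characterizing
Li-Yorke chaos through irregular vectors. It culminates in the theorem that hypercyclic operators with a dense
distributionally irregular manifold exist on all separable Banach spaces of infinite dimension. Our main
purpose is a simpler proof of this existence theorem (Theorem~\ref{main}). It occupies
Sections~\ref{sec_dc} and~\ref{sec_ex}, and uses nothing beyond Riesz's lemma and the theorems of Hahn-Banach
and Baire. Section~\ref{sec_ly}, which is independent of the rest, treats the characterization.

\section{Li-Yorke chaos and irregular vectors}\label{sec_ly}

The next result was obtained in \cite{BBMP} by summing multiples of points of an orbit, with carefully chosen
coefficients. Short proofs by a category argument in an invariant subspace are now known \cite{BBMuP15,JL}.
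The following variant, of similar length to those, keeps the original series and lets the uniform boundedness
principle choose the coefficients.

\begin{theorem}[{\cite[Theorem 5]{BBMP}}]
For an operator $T:X\to X$, these conditions are equivalent:
\begin{enumerate}
\item[(i)] $T$ is Li-Yorke chaotic.
\item[(ii)] There is a Li-Yorke pair for $T$.
\item[(iii)] There is an irregular vector for $T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Distinct multiples of an irregular vector form Li-Yorke pairs, so (iii) implies (i), which trivially implies
(ii). Assume (ii), and let $x$ be the difference of a Li-Yorke pair. Since $\liminf_n\norm{T^nx}=0$, we can
choose $0=n_0<n_1<\cdots$ with $\norm{T^{n_j}}\,\norm{T^{n_k}x}\le4^{-k}$ for $j<k$. Then
\[
 \norm{T^{n_j+n_k}x}\le 2^{-j-k}\quad\mbox{whenever } j\ne k .
\]
Hence $Sc:=\sum_{j\ge1}c_j4^jT^{n_{2j}}x$ defines an operator $S:\ell^1\to X$ (take $k=0$), and
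$\norm{T^{n_k}S}\le2^{-k}$ for odd $k$. On the other hand,
$\sup_n\norm{T^nS}\ge4^j\limsup_n\norm{T^nx}$ for all $j$, so this supremum is infinite. By the uniform
boundedness principle some vector $Sc$ has an unbounded orbit, and this vector is irregular.
\end{proof}

\section{A criterion for distributional chaos and hypercyclicity}\label{sec_dc}

In \cite{BBMP}, dense distributionally irregular manifolds are built from a dense set of vectors whose orbits
tend to $0$; see also \cite{BBMuP13}. Such a set is hard to produce on an arbitrary Banach space. We ask only
for orbits that are small on one of the finite blocks
\[
 L_m:=\{n\in\N \ ; \ 2^m/m\le n\le 2^m\},\qquad m\in\N .
\]
Since $\card(L_m)\ge(1-1/m)2^m$, any union of infinitely many of these blocks has upper density $1$.

\begin{definition}
An operator $T:X\to X$ satisfies the \emph{Block Criterion} if, given a non-empty open set $U\subset X$ and
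$\eps>0$, for each sufficiently large $m$ there is $x\in U$ (depending on $m$) with
\[
 \norm{T^nx}<\eps\quad\mbox{for all } n\in L_m .
\]
\end{definition}

If $T$ has a non-zero fixed vector, no further hypothesis is needed to obtain large orbits: by linearity, an
orbit can be kept near any multiple of that vector just as it can be kept near $0$. We combine this observation
with a category argument in a product space. Such arguments go back to Mycielski \cite{Myc}, and were applied to
irregular vectors in \cite{JL,AS,Saa}.

\begin{proposition}\label{manifold}
Let $X$ be separable. If $T$ satisfies the Block Criterion and $Te=e$ for some $e\ne0$, then $T$ has a dense
distributionally irregular manifold.
\end{proposition}

\begin{proof}
For integers $s\ge0$ and $k\ge1$, let $G_{s,k}$ be the set of sequences $(x_i)_i\in X^{\N}$ for which there is
$m\ge k$ with
\begin{equation}\label{eq_G}
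 \norm{T^nx_i-s^ie}<1/k\qquad(1\le i\le k,\ n\in L_m).
\end{equation}
This set is open in the product topology. It is also dense: since $T^nx_i-s^ie=T^n(x_i-s^ie)$, given non-empty
open sets $U_1,\dots,U_k$ it suffices to apply the Block Criterion to the sets $U_i-s^ie$ with a common large $m$.
The sequences having a term in a given non-empty open subset of $X$ form a dense open set as well. As $X$ has a
countable base, Baire's theorem provides a sequence $(x_i)_i$ that is dense in $X$ and lies in every $G_{s,k}$.
Let $m(s,k)\ge k$ be a value of $m$ for which it satisfies \eqref{eq_G}.

Let $x=\sum_{i=1}^la_ix_i\neq0$. The polynomial $P(s):=\sum_{i=1}^la_is^i$ is non-constant, and $P(0)=0$. For
$k\ge l$, \eqref{eq_G} gives
\[
 \norm{T^nx-P(s)e}\le\frac1k\sum_{i=1}^l\abs{a_i}\qquad(n\in L_{m(s,k)}).
\]
The blocks are finite and $\abs{P(k)}\to\infty$. Therefore $\norm{T^nx}$ tends to $0$ along
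$A:=\bigcup_kL_{m(0,k)}$ and to $\infty$ along $B:=\bigcup_kL_{m(k,k)}$. Both sets have upper density $1$, so
$\spa\{x_i \ ; \ i\in\N\}$ is the required manifold.
\end{proof}

Hypercyclicity comes from the same criterion, by the standard transitivity argument (see \cite{GEP}).

\begin{proposition}\label{hyper}
Let $X$ be separable. If $T$ is invertible and both $T$ and $T^{-1}$ satisfy the Block Criterion, then $T$ is
hypercyclic.
\end{proposition}

\begin{proof}
Let $u,v\in X$ and $\eps>0$. For $N=2^m$ with $m$ large, there are $x,y\in X$ such that $x-u$, $y-v$, $T^Nx$ and
$T^{-N}y$ all have norm less than $\eps$. The vector $z:=x+T^{-N}y$ then satisfies $\norm{z-u}<2\eps$ and
$\norm{T^Nz-v}<2\eps$. Thus the open set $\bigcup_{n\geq 1}T^{-n}(V)$ is dense for each non-empty open set $V$. By
Baire's theorem these sets have a common point as $V$ runs through a countable base, and the orbit of such a
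point is dense.
\end{proof}

\section{Existence on separable Banach spaces}\label{sec_ex}

Ansari \cite{Ans} and Bernal-Gonz\'alez \cite{Ber}, building on work of Salas \cite{Sal}, obtained hypercyclic
operators on all separable Banach spaces of infinite dimension by adding to the identity a backward shift along
a biorthogonal system. For distributional chaos, \cite{BBMP} uses Shkarin's refinement \cite{Shk}, an operator
of this form that satisfies the Kitai Criterion and so has a dense set of orbits tending to $0$. Its weights are
not summable, and Dvoretzky's theorem is used to make the shift bounded. The orbits tending to $0$ are
transferred from the Volterra operator, where they come from the asymptotics of Laguerre polynomials. More
general criteria for distributional chaos have appeared since \cite{BBMuP13,JL,Saa}, but we know of no earlier
proof of the existence theorem that avoids Shkarin's construction.

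The Block Criterion allows summable weights, for which boundedness is immediate. We use the exponential of the
shift, as was done for hypercyclic semigroups in \cite{DSW,BBM}. The idea of reading the shift as
differentiation, and its exponential as translation, is taken from Chan and Shapiro \cite{CS}.

All that we need from the geometry of $X$ is the following weak form of a theorem of Davis and Johnson
\cite{DJ}. We prove it for completeness, by a simplified form of their argument.

\begin{lemma}\label{biorth}
Let $X$ be separable and infinite dimensional. There are $e_k\in X$ and $f_k\in X^*$, $k\ge0$, such that
$f_j(e_k)=\delta_{jk}$, $\norm{e_k}\le k+1$, $\norm{f_k}\le3$, and the $e_k$ span a dense subspace.
\end{lemma}

\begin{proof}
Fix a dense sequence $(w_j)_{j\ge0}$. We first choose inductively unit vectors $u_k$ and functionals $f_k$ with
$f_j(u_k)=\delta_{jk}$, $\norm{f_k}\le3$, and $f_k(w_j)=0$ for $j\le k$. At step $k$, put
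$F:=\spa\{u_0,\dots,u_{k-1},w_0,\dots,w_k\}$. By Riesz's lemma, $\bigcap_{j<k}\ker f_j$ contains a sequence of
unit vectors at mutual distances at least $1$. One of them, $u_k$, has $\dist(u_k,F)\ge1/3$, since otherwise the
finite dimensional space $F$ would contain a bounded sequence with mutual distances at least $1/3$. The
Hahn-Banach theorem gives $f_k$ vanishing on $F$ with $f_k(u_k)=1$ and $\norm{f_k}\le3$.

Let $Z:=\bigcap_k\ker f_k$. Take a dense sequence $(z_k)_{k\geq 0}$ in the unit ball of $Z$ in which each term is
repeated infinitely often, and set $e_k:=u_k+kz_k$. Then $f_j(e_k)=\delta_{jk}$ and $\norm{e_k}\le k+1$.
Since $\norm{e_k/k-z_k}\to0$, the closed span of the $e_k$ contains $Z$, and hence every $u_k$. It therefore
contains every $w_j$, because $w_j-\sum_{k<j}f_k(w_j)u_k\in Z$.
\end{proof}

\begin{theorem}[{\cite[Section 5]{BBMP}}]\label{main}
Let $X$ be a real or complex separable Banach space of infinite dimension. Then some operator $T:X\to X$ is
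hypercyclic, is distributionally chaotic, and has a dense distributionally irregular manifold.
\end{theorem}

\begin{proof}
With $e_k$ and $f_k$ as in Lemma~\ref{biorth}, define
\[
 Dx:=\sum_{k\ge1}k^{-3}f_k(x)\,e_{k-1},\qquad T:=\exp D .
\]
The $k$th term has norm at most $3k^{-2}\norm{x}$, so $D$ is bounded. Moreover, $T$ is invertible and $Te_0=e_0$.
By Propositions~\ref{manifold} and~\ref{hyper}, it suffices to verify the Block Criterion for $T$ and $T^{-1}$.

Define a linear map $J:\K[t]\to X$ by $J(t^k):=(k!)^4e_k$. Its range is dense and $DJp=J(p')$, so Taylor's
formula gives
\[
 T^nJp=J\bigl(p(t+n)\bigr)\qquad(n\in\Z).
\]
For $p=\sum_ka_kt^k$ and $r\ge1$, put $\abs{p}_r:=\sum_k\abs{a_k}r^k$. Clearly
$\abs{pq}_r\le\abs{p}_r\abs{q}_r$ and $\abs{p(t+n)}_r\le\abs{p}_1(r+\abs{n})^{\deg p}$. Since
$\norm{J(1)}\le 1$ and $\norm{J(t^k)}\le(k+1)(k!)^4\le(2k^4)^k$ for $k\geq 1$, we also have
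\begin{equation}\label{eq_J}
 \norm{Jp}\le\abs{p}_r\quad\mbox{whenever } r\ge2(\deg p)^4 .
\end{equation}

Fix a non-zero polynomial $p$, of degree $d$. We multiply it by a polynomial that is close to $1$ near the
origin and very small on $L_m$. Set
\[
 q_m(t):=\Bigl(1-\frac{t}{2^m}\Bigr)^{m^3},\qquad x_m:=J(pq_m),\qquad r:=m^{13},
\]
where $m$ is so large that $2(d+m^3)^4\le r\le2^m/(2m)$. By \eqref{eq_J},
\[
 \norm{x_m-Jp}\le\abs{p}_r\abs{q_m-1}_r
 \le\abs{p}_1r^d\Bigl(\Bigl(1+\frac{r}{2^m}\Bigr)^{m^3}-1\Bigr)
 =O\bigl(m^{13d+16}\,2^{-m}\bigr).
\]
For $n\in L_m$ we have $\abs{1-(t+n)/2^m}_r=1-n/2^m+r/2^m\le1-1/(2m)$. So, again by \eqref{eq_J},
\[
 \norm{T^nx_m}\le\abs{p(t+n)}_r\Bigl(1-\frac1{2m}\Bigr)^{m^3}
 \le\abs{p}_1\,2^{(m+1)d}\exp(-m^2/2).
\]
Thus $x_m\to Jp$ and $\max_{n\in L_m}\norm{T^nx_m}\to0$ as $m\to\infty$. Every non-empty open set contains such
a vector $Jp$, so $T$ satisfies the Block Criterion. Both estimates are unchanged if $q_m(t)$ is replaced by
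$q_m(-t)$ and $T^n$ by $T^{-n}$. Hence $T^{-1}$ satisfies the criterion too.
\end{proof}

\begin{remark}
The use of finite blocks is essential for this operator. Shkarin \cite[Section 3]{Shk} notes, as a consequence
of a theorem of Atzmon, that no non-zero orbit of $I+K$ tends to $0$ when $\norm{K^n}^{1/n}=o(1/n)$. Here
\[
 \norm{D^n}\le3\sum_{k\ge n}k\Bigl(\frac{(k-n)!}{k!}\Bigr)^3\le\frac{6}{((n-1)!)^3},
\]
and $K:=T-I$ is the product of $D$ and an operator commuting with $D$. Therefore $T^nx\to0$ only for $x=0$.
So $T$, a nuclear perturbation of the identity, does not satisfy the Kitai Criterion, and the sufficient
conditions for dense distributional chaos in \cite{BBMP} do not apply to it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ans} S.I. Ansari, Existence of hypercyclic operators on topological vector spaces,
J. Funct. Anal. 148 (1997) 384--390.

\bibitem{AS} A. Arbieto, M. Saavedra, Dense lineable criterion for linear dynamics, arXiv:2502.03352.

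\bibitem{BM} F. Bayart, \'E. Matheron, Dynamics of Linear Operators, Cambridge University Press, 2009.

\bibitem{Beau} B. Beauzamy, Introduction to Operator Theory and Invariant Subspaces, North-Holland, 1988.

\bibitem{BBMP} T. Berm\'udez, A. Bonilla, F. Mart\'{\i}nez-Gim\'enez, A. Peris, Li-Yorke and distributionally
chaotic operators, J. Math. Anal. Appl. 373 (2011) 83--93; arXiv:1005.3634.

\bibitem{BBM} T. Berm\'udez, A. Bonilla, A. Martin\'on, On the existence of chaotic and hypercyclic semigroups
on Banach spaces, Proc. Amer. Math. Soc. 131 (2003) 2435--2441.

\bibitem{Ber} L. Bernal-Gonz\'alez, On hypercyclic operators on Banach spaces,
Proc. Amer. Math. Soc. 127 (1999) 1003--1010.

\bibitem{BBMuP13} N.C. Bernardes Jr., A. Bonilla, V. M\"uller, A. Peris, Distributional chaos for linear
operators, J. Funct. Anal. 265 (2013) 2143--2163.

\bibitem{BBMuP15} N.C. Bernardes Jr., A. Bonilla, V. M\"uller, A. Peris, Li-Yorke chaos in linear dynamics,
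Ergodic Theory Dynam. Systems 35 (2015) 1723--1745.

\bibitem{CS} K.C. Chan, J.H. Shapiro, The cyclic behavior of translation operators on Hilbert spaces of entire
functions, Indiana Univ. Math. J. 40 (1991) 1421--1449.

\bibitem{DJ} W.J. Davis, W.B. Johnson, On the existence of fundamental and total bounded biorthogonal systems
in Banach spaces, Studia Math. 45 (1973) 173--179.

\bibitem{DSW} W. Desch, W. Schappacher, G.F. Webb, Hypercyclic and chaotic semigroups of linear operators,
Ergodic Theory Dynam. Systems 17 (1997) 793--819.

\bibitem{GEP} K.-G. Grosse-Erdmann, A. Peris, Linear Chaos, Universitext, Springer, 2011.

\bibitem{JL} Z. Jiang, J. Li, Chaos for endomorphisms of completely metrizable groups and linear operators on
Fr\'echet spaces, arXiv:2212.06304.

\bibitem{LY} T.Y. Li, J.A. Yorke, Period three implies chaos, Amer. Math. Monthly 82 (1975) 985--992.

\bibitem{Myc} J. Mycielski, Independent sets in topological algebras, Fund. Math. 55 (1964) 139--147.

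\bibitem{Saa} M. Saavedra, Observation schemes and irregularity in linear dynamics, arXiv:2608.22616.

\bibitem{Sal} H.N. Salas, Hypercyclic weighted shifts, Trans. Amer. Math. Soc. 347 (1995) 993--1004.

\bibitem{SS} B. Schweizer, J. Sm\'{\i}tal, Measures of chaos and a spectral decomposition of dynamical systems
on the interval, Trans. Amer. Math. Soc. 344 (1994) 737--754.

\bibitem{Shk} S. Shkarin, The Kitai Criterion and backward shifts, Proc. Amer. Math. Soc. 136 (2008)
1659--1670; arXiv:1209.1457.

\end{thebibliography}

\end{document}
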